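\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tv}[1]{|#1|_{\mathrm{TV}}}
\newcommand{\pp}{\psi_{\mathrm{per}}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Uniform thresholds for the EPA system]
{Critical thresholds for the Euler-Poisson-alignment system, uniformly in the influence function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional Euler-Poisson-alignment (EPA) system with a repulsive electric force and a constant background, on the torus and on the line. The influence function may be any even, radially nonincreasing, integrable function. We show that the sharp subcritical condition of the damped Euler-Poisson system still gives global regularity if it holds with a margin. The margin is controlled by local averages of the data, with an \emph{absolute} constant. For bounded influence functions, violating the condition by the same margin leads to blowup. In particular, one disc in the phase plane is subcritical for all bounded and weakly singular influence functions at once. We also prove that the order of the margin is optimal, and that no non-constant bounded periodic influence function admits a sharp threshold in the phase plane. Finally, an alignment force of arbitrarily small $L^1$ norm can cause blowup for data that are subcritical without alignment.
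\end{abstract}
\maketitle

\section{Introduction}
We consider the one-dimensional Euler-Poisson-alignment (EPA) system
\begin{subequations}\label{EPA}
\begin{align}
&\rho_t+(\rho u)_x=0,\\
&u_t+uu_x=-k\phi_x+\int_\R\psi(x-y)(u(y)-u(x))\rho(y)\,dy,\\
&-\phi_{xx}=\rho-c,
\end{align}
\end{subequations}
with initial data $(\rho_0>0,u_0)$, on the torus $\T=\R/\mathbb Z$ or on the real line.

Two nonlocal forces drive the flow. The \emph{electric force} is repulsive, $k>0$, and has a constant background $c>0$. The \emph{alignment force} comes from the Cucker-Smale model \cite{CS07}. We assume throughout that its \emph{influence function} satisfies
\begin{equation}\label{H}
\psi\ge0\ \text{ is even and nonincreasing on }(0,\infty),\qquad 0<\|\psi\|_{L^1(\R)}<\infty .
\end{equation}
Thus $\psi$ may be weakly singular at the origin, and it may have compact support. Periodic solutions depend only on $\pp=\sum_{n\in\mathbb Z}\psi(\cdot+n)$.

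Whether a smooth solution exists for all time is decided by a \emph{critical threshold} on the initial data. For $\psi\equiv0$, Engelberg, Liu and Tadmor \cite{ELT01} proved that the solution is global if and only if
\begin{equation}\label{ELT}
u_0'(x)^2<k\,(2\rho_0(x)-c)\quad\text{for all }x.
\end{equation}
If $\pp$ is constant, the alignment is a linear damping, and the sharp threshold is due to Bhatnagar and Liu \cite{BL20}; see also \cite{RCD20}, and \cite{CKKT26} for variable backgrounds. Thresholds for $k=0$ were obtained in \cite{TT14,CCTT16,Tan20}, and for $c=0$ in \cite{CCTT16}. Strongly singular alignment prevents blowup for non-vacuous periodic data \cite{KT18}. For weak solutions with $c=0$ we refer to \cite{LT26}.

The closest earlier work is that of Bhatnagar, Liu and Tan \cite{BLT23}, who treat $k,c>0$ on $\T$. They construct subcritical and supercritical regions in the plane of $(G,\rho)$, where $G=u_x+\psi*\rho$, from a priori upper and lower bounds on $\psi*\rho$. Except in the case of strong alignment, their subcritical regions require an \emph{admissible condition}, which limits the oscillation of $\pp$. For small bounded $\pp$ it reads, to leading order, $\psi_{\max}-\psi_{\min}<\frac\pi4(\psi_{\max}+\psi_{\min})$. For weakly singular $\psi$ their regions lie in $\{\rho\le2c\}$. The real line is left open there, and a gap separates the subcritical from the supercritical region. Luan, Tan and Wu \cite{LTW25} extended the construction for bounded $\psi$ to variable backgrounds. For constant $c$, their regions and admissible conditions agree with those of \cite{BLT23}.

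Our first main result is a threshold whose constants do not depend on $\psi$. We compare \eqref{EPA} with the damped Euler-Poisson system with damping coefficient $c\|\psi\|_{L^1}$. Theorems \ref{global} and \ref{breakdown} transfer the sharp threshold of that system to \eqref{EPA}, up to a margin determined by local averages of the data. There is no admissible condition, the initial density and velocity slope may be large, and the data need not be periodic or decay. One consequence is an absolute constant $r_*>0$ such that the pointwise condition
\begin{equation}\label{disc}
(\rho_0-c)^2+\frac ck\big(G_0-\|\psi\|_{L^1}\rho_0\big)^2\le r_*^2\,\rho_0^2
\end{equation}
implies global regularity, for all $k,c>0$ and all $\psi$ satisfying \eqref{H}.

One would like to remove the margin. One might also hope that every $r_*<1$ works in \eqref{disc}, as it does for $\psi\equiv0$ by \eqref{ELT}. Our second main result is that both statements are false. Theorem \ref{nosharp} shows that the margin has the optimal order, and that the gap in \cite{BLT23} cannot be closed for any bounded $\psi$ with non-constant $\pp$. Theorem \ref{harm} shows that \eqref{disc} is not sufficient with $r_*=\sqrt{15}/4$.

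The main task is to keep $\psi*\rho$ close to $c\|\psi\|_{L^1}$ for all time. The class \eqref{H} has no common length scale or spectral gap, and the energy may be infinite. We write the alignment in mass coordinates as a perturbation of the generator of a unimodal convolution semigroup, and measure regularity with that semigroup. Unimodality converts the reverse Poincar\'e inequality of Bakry-\'Emery theory \cite{BGL14} into a bound on the nonlinear term that is uniform in $\psi$. We close the estimates by maximal regularity in an interpolation norm, following the method of Da Prato and Grisvard \cite{DPG75,Lun95}.

We state the results in Section \ref{results}. Section \ref{proofs} establishes the uniform bound on $\psi*\rho$ and derives the thresholds from it. Section \ref{obstructions} contains the constructions that prove Theorems \ref{nosharp} and \ref{harm}.

\section{Main Results}\label{results}
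Replacing $(t,\rho,u,\phi,\psi)$ by $(\sqrt{kc}\,t,\ \rho/c,\ u/\sqrt{kc},\ \phi/c,\ \sqrt{c/k}\,\psi)$, we may assume $k=c=1$. We write
\[b=\|\psi\|_{L^1(\R)}.\]
In terms of the electric field $E=-\phi_x$, the system becomes
\begin{equation}\label{sys}
E_t+\rho u=0,\qquad u_t+uu_x=E+\psi*(\rho u)-u\,\psi*\rho,\qquad \rho=1+E_x.
\end{equation}
Indeed, conservation of mass says that $E_t+\rho u$ is independent of $x$. On the line we take it to be zero, as it is for decaying solutions. On $\T$ it equals the total momentum, which we remove by a Galilean transformation. The periodic problem is therefore the special case of \eqref{sys} with $1$-periodic data such that $\int_\T E_0=\int_\T\rho_0u_0=0$. These two conditions are propagated by \eqref{sys}.

We assume
\begin{equation}\label{data}
E_0,u_0\in C^1(\R)\cap W^{1,\infty}(\R),\qquad \inf\rho_0>0.
\end{equation}
A \emph{classical solution} on $[0,T)$ is a $C^1$ solution $(E,u)$ of \eqref{sys} for which $E,u,E_x,u_x$ and $1/\rho$ are bounded on $[0,T']\times\R$ for each $T'<T$.

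\begin{theorem}[Local wellposedness]\label{local}
Assume \eqref{H} and \eqref{data}. Then \eqref{sys} has a unique classical solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\rho$ is unbounded on $[0,T_*)\times\R$.
\end{theorem}

For periodic data, Sobolev regularity of $(G,\rho)$ of any order above $\frac12$ persists as long as $G$ and $\rho$ are bounded \cite[Theorem 2.1]{BLT23}. Smooth periodic data therefore stay smooth on $[0,T_*)$.

We use the quantity $G=u_x+\psi*\rho$ of \cite{CCTT16} and the phase variables of \cite{BLT23}, centered at the steady state:
\[
s=\frac1\rho,\qquad \sigma=s-1,\qquad v=\frac G\rho-b,\qquad z=(\sigma,v).
\]
Along a characteristic path they satisfy
\begin{equation}\label{ode}
s'=v+b-\beta s,\qquad v'=1-s,\qquad\text{where }\beta=\psi*\rho .
\end{equation}
Let $s^b(t)$ be the first component of the solution of \eqref{ode} with $\beta$ replaced by the constant $b$, and with the same initial state $z_0$. Explicitly,
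\begin{equation}\label{sb}
s^b(t)=1+S_b(t)\sigma_0+R_b(t)v_0,
\end{equation}
where, for $\lambda\in\mathbb C$,
\[
R_\lambda''+\lambda R_\lambda'+R_\lambda=0,\qquad R_\lambda(0)=0,\quad R_\lambda'(0)=1,\qquad S_\lambda=R_\lambda'.
\]
We have $|s^b-1|\le|z_0|$, and $s^b(t)\to1$ as $t\to\infty$. Define the \emph{threshold function}
\[
\Theta(z_0)=\frac{\inf_{t\ge0}s^b(t)}{\sup_{t\ge0}|s^b(t)|}\in[-1,1].
\]
The set $\{\Theta>0\}$ is the sharp subcritical region of the damped Euler-Poisson system \cite{BL20}.

The margin involves two free parameters, a mass $\ell>0$ and a density level $M\in[1,\infty]$. Set
\begin{equation}\label{delta}
\delta=D+\gamma,\qquad
D=\sup_J\frac{\big|\int_Jz_0\,\rho_0\,dx\big|}{\max\{\int_J\rho_0\,dx,\ \ell\}},\qquad
\gamma=\frac2b\int_0^\ell\psi\Big(\frac hM\Big)dh,
\end{equation}
where $J$ runs over all bounded intervals. The value $M=\infty$ is allowed when $\psi$ is bounded, and then $\gamma=2\ell\|\psi\|_{L^\infty}/b$. Note that $\delta>0$.

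\begin{theorem}[Global solutions]\label{global}
There is an absolute constant $C_*$ with the following property. Assume \eqref{H} and \eqref{data}. If, for some choice of $\ell$ and $M$,
\begin{equation}\label{sub}
\Theta(z_0(x))\ge C_*\delta+\frac1M\qquad\forall\,x\in\R,
\end{equation}
then $T_*=\infty$. Moreover, $G$ and $\rho$ are bounded on $[0,\infty)\times\R$, and $|\psi*\rho-b|\le C_*\delta\,b$.
\end{theorem}

\begin{corollary}[A universal subcritical region]\label{universal}
There are absolute constants $r_*>0$ and $C$ such that, under \eqref{H} and \eqref{data}, the condition $\|z_0\|_{L^\infty}\le r_*$ implies $T_*=\infty$ and
\[\sup_{t\ge0}\|\rho(t)-1\|_{L^\infty}\le C\|z_0\|_{L^\infty}.\]
\end{corollary}

In the original units, the hypothesis of the corollary is \eqref{disc}.

\begin{theorem}[Finite time breakdown]\label{breakdown}
Assume \eqref{H} and \eqref{data}. Suppose that, for some choice of $\ell$ and $M$, there is $x_0\in\R$ with
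\begin{equation}\label{super}
\Theta(z_0(x_0))\le-C_*\delta .
\end{equation}
\begin{enumerate}
\item If $\psi$ is bounded and $M=\infty$, then $T_*<\infty$.
\item If $M<\infty$, then $\rho$ exceeds $M$ at some time $t<T_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $z_0\rho_0=\partial_x(-E_0,\ u_0+\psi*E_0-bE_0)$, we have
\[D\le2A_0/\ell,\qquad A_0=\|u_0\|_{L^\infty}+(1+2b)\|E_0\|_{L^\infty}.\]
The amplitude $A_0$ contains no derivatives. Given any $\psi$ and any compact subset of $\{\Theta>0\}$, take $M$ large and then $\ell$ small. All data with values in this subset and with sufficiently small amplitude then satisfy \eqref{sub}. In particular, arbitrarily large densities are allowed for weakly singular $\psi$.

For bounded $\psi$ and $M=\infty$, optimizing in $\ell$ gives $\inf_\ell\delta\le4(A_0\|\psi\|_{L^\infty}/b)^{1/2}$. The functions $\psi=\frac bn\mathbf 1_{[-n/2,n/2]}$, $n\in\mathbb N$, all have $\pp=b$ a.e. Letting $n\to\infty$, we recover the sharp threshold of \cite{BL20} for periodic data, apart from the borderline case $\min\Theta=0$.
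\end{remark}

The next two theorems show that these results cannot be made exact.

\begin{theorem}[Optimality of the margin]\label{nosharp}
Let $\psi$ be bounded and satisfy \eqref{H}. Suppose that $\pp$ is not a.e.\ constant, and let $M=\infty$.
\begin{enumerate}
\item There are two smooth periodic initial data for which the maps $x\mapsto(G_0(x),\rho_0(x))$ have the same range, while one solution is global and the other blows up. Hence no region of the $(G,\rho)$ plane is a sharp threshold.
\item There is $\kappa_\psi>0$ such that each of the following occurs for smooth periodic data with arbitrarily small $\delta$:
\[
\min_x\Theta(z_0)\ge\kappa_\psi\delta\ \text{ and }\ T_*<\infty;\qquad\quad
\min_x\Theta(z_0)\le-\kappa_\psi\delta\ \text{ and }\ T_*=\infty.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Breakdown caused by alignment]\label{harm}
For every sufficiently small $b>0$, there are a bounded $\psi$ satisfying \eqref{H} with $\|\psi\|_{L^1}=b$, and smooth periodic data with
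\[\|z_0\|_{L^\infty}\le\tfrac{\sqrt{15}}4\qquad\text{and}\qquad (u_0')^2<2\rho_0-1\ \text{ on }\T,\]
such that $T_*<\infty$.
\end{theorem}

\begin{remark}
We do not determine the best radius in Corollary \ref{universal}, and the value given by our proof is small. We do not treat vacuum. For unbounded $\psi$, Theorem \ref{breakdown} gives growth of the density, not blowup. When $\psi$ satisfies the hypotheses of \cite{BLT23}, the regions constructed there also cover data with large $\delta$, to which Theorem \ref{global} does not apply.
\end{remark}

\section{The EPA system with integrable alignment influence}\label{proofs}
In this section $C,C_0,C_1,C_2\ge1$ are absolute constants, and $C$ may change from line to line. We write $\Delta_hf=f(\cdot+h)-f$ and $h\vee\ell=\max\{h,\ell\}$.

\subsection{Mass coordinates and local wellposedness}
For a classical solution, the function $m=x+E(t,x)$ has $x$-derivative $\rho$ and is constant along characteristic paths. Let $X(t,m)=m+\xi(t,m)$ be its inverse. Then $X_t=u\circ X$, $X_m=1/(\rho\circ X)$ and $E=-\xi\circ X^{-1}$. From now on $s,\sigma,v,\beta$ are regarded as functions of $(t,m)$. Define
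\[\F[\xi]=(\psi*E)\circ X+b\xi,\qquad V=X_t+\F[\xi].\]
A primitive of this kind is also used in \cite{LT26}. By \eqref{sys},
\[\partial_t\F=-\big(\psi*(\rho u)-u\,\psi*\rho\big)\circ X,\qquad \partial_m\F=\beta s-b .\]
Hence $(\xi_m,V_m)=(\sigma,v)$, and \eqref{sys} takes the form
\begin{equation}\label{lag}
\xi_t=V-\F[\xi],\qquad V_t=-\xi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}]
For $A\ge2$, let $\mathcal B_A$ be the set of bounded Lipschitz functions $\xi$ with $1/A\le1+\xi_m\le A$ a.e. If $\xi,\tilde\xi\in\mathcal B_A$, the corresponding fields are $A$-Lipschitz, and
\[\|E-\tilde E\|_{L^\infty}=\|X^{-1}-\tilde X^{-1}\|_{L^\infty}\le A\|\xi-\tilde\xi\|_{L^\infty}.\]
Therefore
\[\|\F[\xi]-\F[\tilde\xi]\|_{L^\infty}\le b(2A+1)\|\xi-\tilde\xi\|_{L^\infty},\qquad \operatorname{Lip}\F[\xi]\le bA^2.\]
The first bound gives uniqueness. Choose $A$ with $2/A\le s_0\le A/2$ and $|v_0|\le A/2$. The set of paths with $\xi(t)\in\mathcal B_A$ and $\operatorname{Lip}V(t)\le A$ is closed in the supremum norm. Picard iteration in this set solves \eqref{lag} for a time that depends only on $A$ and $b$.

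The resulting $E$ is continuous and $E_x$ is bounded. Approximating $\psi$ in $L^1$ by test functions shows that $\psi*\rho$ is continuous in $(t,x)$. The difference quotients $(\Delta_hX/h,\Delta_hV/h)$ solve \eqref{ode}, with $\beta$ replaced by the average of $\psi*\rho$ between $X(t,m)$ and $X(t,m+h)$. As $h\to0$, they converge locally uniformly to a solution of \eqref{ode}. Thus $\xi$ and $V$ are $C^1$, and so are $E$, $\F[\xi]$ and $u=\xi_t\circ X^{-1}$. Reversing the derivation of \eqref{lag} gives a classical solution.

Finally, \eqref{ode} gives $v'\le1$, $s'\le v+b$ and $v'\ge-s$. Hence $s$ and $|v|$ are bounded on bounded time intervals, and the solution continues as long as $s$ stays away from zero.
\end{proof}

The change of variables $y=X(t,m+h)$ gives
\begin{equation}\label{beta}
\beta=\int_\R\psi(\Delta_hX)\,dh,\qquad b-\beta s=\int_\R\psi(\Delta_hX)\,\Delta_h\sigma\,dh.
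\end{equation}
With $Lf=bf-\psi*f$, we can therefore write \eqref{ode} as
\begin{equation}\label{lin}
\sigma_t=v-L\sigma+N,\qquad v_t=-\sigma,
\end{equation}
where $N=\int_\R q_h\,dh$ and $q_h=\big(\psi(h+\Delta_h\xi)-\psi(h)\big)\Delta_h\sigma$. Since $\psi$ is even, $q_{-h}(m)=-q_h(m-h)$. Thus
\begin{equation}\label{N}
N=-\int_0^\infty\Delta_{-h}q_h\,dh .
\end{equation}

For bounded functions of $m$ we use the norm
\[\|f\|=\sup_I\frac{|\int_If\,dm|}{|I|\vee\ell}\le\|f\|_{L^\infty},\]
where $I$ runs over bounded intervals. By \eqref{delta}, $\|\sigma_0\|\le D$ and $\|v_0\|\le D$. We identify a finite complex measure $\mu$ with the operator of convolution by $\mu$. These measures form a commutative Banach algebra under the total variation norm, and $L$ belongs to it. Translation invariance of $\|\cdot\|$ gives $\|\mu f\|\le\tv\mu\|f\|$.

\subsection{The alignment semigroup}
Let $U_r$ be the uniform probability measure on $[-r/2,r/2]$, with $U_0$ the Dirac mass at $0$. Consider the probability measures
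\[P_\tau=e^{-\tau L}=e^{-b\tau}\sum_{n\ge0}\frac{\tau^n}{n!}\psi^{*n},\qquad\tau>0.\]
We recall two classical facts of Khinchine and Wintner \cite{DJ88}. An even, radially nonincreasing density is a mixture of the $U_r$, by the layer cake formula. Such mixtures are closed under convolution, since $U_r*U_{r'}$ has an even trapezoidal density. Hence $P_\tau=\int U_r\,\pi_\tau(dr)$ for a probability measure $\pi_\tau$ on $[0,\infty)$. For $h>0$, set
\begin{equation}\label{theta}
\theta_\tau(h)=P_\tau\big([-\tfrac h2,\tfrac h2]\big)=\int\min\{1,h/r\}\,\pi_\tau(dr).
\end{equation}
Then $\theta_\tau(h)$ is nondecreasing in $h$, and $\theta_\tau(h)/h$ is nonincreasing. Since $\tv{\Delta_{\pm h}U_r}=2\min\{1,h/r\}$, we have
\begin{equation}\label{shift}
\tv{\Delta_{\pm h}P_\tau}\le2\theta_\tau(h).
\end{equation}

\begin{lemma}\label{semigroup}
For every $\tau>0$,
\begin{equation}\label{BE}
\int_0^\infty\psi(h)\,\theta_\tau(h)^2\,dh\le\frac1{2\tau},\qquad \tv{LP_\tau}\le\frac4\tau .
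\end{equation}
Moreover, $\theta_\tau(h)\to0$ as $\tau\to\infty$, for each $h>0$.
\end{lemma}

\begin{proof}
We begin with the usual proof of the reverse Poincar\'e inequality. Let $f$ be a bounded real Borel function, and let $g=P_{\tau-\tau'}f$ for $0\le\tau'\le\tau$. By Jensen's inequality, at every point,
\[
\frac{d}{d\tau'}P_{\tau'}(g^2)=P_{\tau'}\big(2gLg-L(g^2)\big)
=\int_\R\psi(h)\,P_{\tau'}\big((\Delta_hg)^2\big)\,dh\ge\int_\R\psi(h)(\Delta_hP_\tau f)^2\,dh.
\]
Thus $\tau\int_\R\psi(h)(\Delta_hP_\tau f)^2dh\le\sup f^2$. Take $f=\operatorname{sgn}$ and evaluate at the origin. We have $P_\tau f(0)=0$ and $|P_\tau f(\pm h)|=P_\tau([-h,h])\ge\theta_\tau(h)$. This proves the first inequality.

Next, $L=\int_0^\infty\psi(h)\Delta_h\Delta_{-h}\,dh$. By \eqref{shift}, $\tv{LP_{2\tau}}\le4\int_0^\infty\psi\,\theta_\tau^2\le2/\tau$, which is the second inequality.

Finally, choose $h_0>0$ with $\int_{h_0}^\infty\psi>0$. The first inequality forces $\theta_\tau(h_0)\to0$, and $\theta_\tau(h)\le\max\{1,h/h_0\}\,\theta_\tau(h_0)$.
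\end{proof}

We measure regularity relative to $L$ by
\[[f]=\sup_{\tau>0}\tau^{3/4}\|P_\tau f\|\in[0,\infty].\]
Since $\tv{LP_\tau}\le\min\{2b,4/\tau\}$, we have
\begin{equation}\label{finite}
[Lf]\le Cb^{1/4}\|f\|.
\end{equation}
This will be used only to know that $[L\sigma]$ is finite.

\begin{lemma}\label{resolvent}
There is an absolute angle $\omega\in(0,\frac\pi2)$ such that, for $\lambda\ne0$ with $\omega\le|\arg\lambda|\le\pi$, the measure $\lambda-L$ is invertible and
\[\tv{(\lambda-L)^{-1}}\le C|\lambda|^{-1},\qquad \|(\lambda-L)^{-1}f\|\le C|\lambda|^{-1/4}[f].\]
\end{lemma}

\begin{proof}
By \eqref{BE}, $\tv{L^nP_\tau}\le(4n/\tau)^n\le n!\,(4e/\tau)^n$. Taylor expansion at $\tau=\re\zeta$ gives $\tv{e^{-\zeta L}}\le2$ for $|\arg\zeta|\le\vartheta:=\arctan\frac1{8e}$. Let $\omega=\frac\pi2-\frac\vartheta2$. If $\omega\le\pm\arg\lambda\le\pi$, then $\re(\lambda\zeta)\le-|\lambda\zeta|\sin\frac\vartheta2$ on the ray $\arg\zeta=\pm\vartheta$. The integral of $e^{\lambda\zeta}e^{-\zeta L}$ along this ray is $(L-\lambda)^{-1}$, and the first bound follows.

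For the second bound, let $r=|\lambda|$. Then
\[\|(r+L)^{-1}f\|\le\int_0^\infty e^{-r\tau}\|P_\tau f\|\,d\tau\le Cr^{-1/4}[f],\]
while $(\lambda-L)^{-1}(r+L)=(r+\lambda)(\lambda-L)^{-1}-1$ has total variation at most $C$.
\end{proof}

\subsection{The nonlinear term}
The following estimate is the key step.

\begin{proposition}\label{nonlinear}
Fix a time at which $\rho\le M$ and $\|\sigma\|+\gamma\le\frac12$. Then
\[|\beta-b|\le16\,(\|\sigma\|+\gamma)\,b,\qquad [N]\le C_2\,(\|\sigma\|+\gamma)\,[L\sigma].\]
\end{proposition}

\begin{proof}
Write $\varepsilon=\|\sigma\|$.

{\bf Step 1:} We estimate the perturbation of the kernel. For $h\ge\ell$ we have $|\Delta_h\xi|\le\varepsilon h$, and for all $h>0$ we have $h+\Delta_h\xi\ge h/M$. By monotonicity of $\psi$,
\[
|\psi(h+\Delta_h\xi)-\psi(h)|\le K(h):=
\begin{cases}\psi(h/M),&0<h<\ell,\\ \psi((1-\varepsilon)h)-\psi((1+\varepsilon)h),&h\ge\ell.\end{cases}
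\]
Here $\psi(h/\infty)$ means $\|\psi\|_{L^\infty}$. Let $g\ge0$ be bounded and nondecreasing, with $g(h)/h^2$ nonincreasing. We claim that
\begin{equation}\label{weight}
\int_0^\infty K(h)\,g(h\vee\ell)\,dh\le16(\varepsilon+\gamma)\int_0^\infty\psi g\,dh.
\end{equation}
The part $h\ge\ell$ is at most
\begin{align*}
\int_0^\infty\big(\psi((1-\varepsilon)h)-\psi((1+\varepsilon)h)\big)g(h)\,dh
&=\int_0^\infty\psi(h)\bigg(\frac{g(\frac h{1-\varepsilon})}{1-\varepsilon}-\frac{g(\frac h{1+\varepsilon})}{1+\varepsilon}\bigg)dh\\
&\le\big((1-\varepsilon)^{-3}-(1+\varepsilon)^{-3}\big)\int_0^\infty\psi g\,dh,
\end{align*}
and the last prefactor is at most $16\varepsilon$. The part $h<\ell$ equals $\gamma b\,g(\ell)/2$. Since $\int_0^\ell\psi\le\gamma b/2\le b/4$, we have $\int_\ell^\infty\psi g\ge b\,g(\ell)/4$. This proves \eqref{weight}.

Taking $g=1$ and using \eqref{beta}, we get $|\beta-b|\le2\int_0^\infty K\le16(\varepsilon+\gamma)b$. Taking $g=\theta_\tau\theta_{\tau'}$ and using \eqref{BE} with the Cauchy-Schwarz inequality, we get
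\begin{equation}\label{weight2}
\int_0^\infty K(h)\,\theta_\tau(h\vee\ell)\,\theta_{\tau'}(h\vee\ell)\,dh\le\frac{8(\varepsilon+\gamma)}{\sqrt{\tau\tau'}}.
\end{equation}

{\bf Step 2:} We estimate $P_\tau q_h$ for fixed $\tau,h>0$. Let $H=h\vee\ell$. For $I=[m_1,m_2]$, the substitution $y=\Delta_h\xi(m)$ gives
\begin{equation}\label{contract}
\Big|\int_Iq_h\,dm\Big|=\Big|\int_{\Delta_h\xi(m_1)}^{\Delta_h\xi(m_2)}\big(\psi(h+y)-\psi(h)\big)dy\Big|\le K(h)\Big|\int_I\Delta_h\sigma\,dm\Big|.
\end{equation}
Split $\sigma=\sigma^\flat+\sigma^\sharp$ with $\sigma^\flat=P_{2\tau}\sigma$. We claim that, for all $r\ge0$,
\[\|U_rq_h\|\le K(h)\Big(\|\Delta_h\sigma^\flat\|+2\min\{1,H/r\}\,\|\sigma^\sharp\|\Big).\]
For $r\le H$, this follows from $\|U_rq_h\|\le\|q_h\|\le K(h)\|\Delta_h\sigma\|$. For $r>H$, we bound $\|U_rq_h\|_{L^\infty}$ by \eqref{contract} with $|I|=r$. Since $r\ge\ell$, we have $|\int_I\Delta_h\sigma^\flat|\le r\|\Delta_h\sigma^\flat\|$. Also, $\int_I\Delta_h\sigma^\sharp$ is the difference of two integrals of $\sigma^\sharp$ over intervals of length $h$, so its modulus is at most $2H\|\sigma^\sharp\|$. The claim follows. Integrating it against $\pi_\tau$ and using \eqref{theta}, we obtain
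\begin{equation}\label{Pq}
\|P_\tau q_h\|\le K(h)\Big(\|\Delta_h\sigma^\flat\|+2\theta_\tau(H)\|\sigma^\sharp\|\Big).
\end{equation}

{\bf Step 3:} We have
\[\sigma^\sharp=\int_0^{2\tau}P_{\tau'}L\sigma\,d\tau',\qquad
\Delta_h\sigma^\flat=2\int_\tau^\infty(\Delta_hP_{\tau'})\,P_{\tau'}L\sigma\,d\tau'.\]
The second formula holds because $\Delta_hP_{\tau'}\sigma\to0$ uniformly as $\tau'\to\infty$, by \eqref{shift} and Lemma \ref{semigroup}. Hence
\[\|\sigma^\sharp\|\le C\tau^{1/4}[L\sigma],\qquad
\|\Delta_h\sigma^\flat\|\le4[L\sigma]\int_\tau^\infty\theta_{\tau'}(H)\,(\tau')^{-3/4}d\tau'.\]
Combining these bounds with \eqref{N}, \eqref{shift}, \eqref{Pq} and \eqref{weight2}, we conclude that
\begin{align*}
\|P_{2\tau}N\|&\le\int_0^\infty2\theta_\tau(h\vee\ell)\,\|P_\tau q_h\|\,dh\\
&\le C(\varepsilon+\gamma)[L\sigma]\Big(\tau^{-1/2}\int_\tau^\infty(\tau')^{-5/4}d\tau'+\tau^{-3/4}\Big)
\le C(\varepsilon+\gamma)[L\sigma]\,\tau^{-3/4}.\qedhere
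\end{align*}
\end{proof}

\subsection{The linearized system}

\begin{proposition}\label{linear}
Let $\sigma,v,N$ be bounded continuous functions that satisfy \eqref{lin} on $[0,T]\times\R$. With suprema taken over $0<t\le T$,
\[\sup\|\sigma(t)\|+\sup t^{1/4}[L\sigma(t)]\le C_1\Big(\|\sigma_0\|+\|v_0\|+\sup t^{1/4}[N(t)]\Big).\]
\end{proposition}

\begin{proof}
The functions $S_\lambda(t)$ and $R_\lambda(t)$ are entire in $\lambda$, so they can be evaluated at $\lambda=L$. Duhamel's formula reads
\begin{equation}\label{duhamel}
\sigma(t)=S_L(t)\sigma_0+R_L(t)v_0+\int_0^tS_L(t-t')N(t')\,dt'.
\end{equation}

{\bf Step 1:} We bound the symbols. Let $r=|\lambda|$ and $\kappa=\frac12\cos\omega$. Suppose that $|\arg\lambda|=\omega$, or that $|\arg\lambda|\le\omega$ and $r\ge4$. Let $\mu_1$ and $\mu_2=1/\mu_1$ be the roots of $\mu^2+\lambda\mu+1=0$, with $|\mu_1|\ge1$. Then
\[\tfrac13(1+r)\le|\mu_1|\le1+r,\qquad|\mu_1-\mu_2|=|\lambda^2-4|^{1/2}\ge(1+r)/C.\]
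From $\re\mu_2=|\mu_1|^{-2}\re\mu_1$ and $\mu_1+\mu_2=-\lambda$, we get $\re\mu_1\le-\kappa r$ and $\re\mu_2\le-\kappa\tilde r$, where $\tilde r=r/(1+r)^2$. Since $R_\lambda(t)=(e^{\mu_1t}-e^{\mu_2t})/(\mu_1-\mu_2)$,
\[
|R_\lambda(t)|\le\frac{Ce^{-\kappa\tilde rt}}{1+r},\qquad
|S_\lambda(t)|\le CW(t,r),\qquad W(t,r):=e^{-\kappa rt}+\frac{e^{-\kappa\tilde rt}}{(1+r)^2}.
\]
We need three consequences:
\begin{gather}
|S_\lambda(t)|+|R_\lambda(t)|\le C(rt)^{-1/4},\label{s1}\\
\int_0^\infty W(t,r)\,r^{-1/4}dr\le Ct^{-3/4},\label{s2}\\
\int_0^tW(t-t',r)\,(t')^{-1/4}dt'\le Cr^{-1}t^{-1/4}.\label{s3}
\end{gather}
The bound \eqref{s1} follows from $e^{-y}\le y^{-1/4}$. For \eqref{s2}, the second term of $W$ is at most $e^{-\kappa rt/4}$ if $r\le1$, and at most $Cr^{-5/4}t^{-3/4}$ if $r\ge1$. For \eqref{s3}, note that $rW=re^{-\kappa rt}+\tilde re^{-\kappa\tilde rt}$. Splitting the integral at $t/2$ shows that $\int_0^t\nu e^{-\nu(t-t')}(t')^{-1/4}dt'\le Ct^{-1/4}$ for every $\nu>0$.

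Also, $\frac d{dt}(|S_\lambda|^2+|R_\lambda|^2)=-2\re\lambda\,|S_\lambda|^2$ for all $\lambda\in\mathbb C$. Hence
\begin{equation}\label{s4}
|S_\lambda(t)|,\ |R_\lambda(t)|\le e\qquad\text{if }|\lambda|\le1/t.
\end{equation}

{\bf Step 2:} Let $g$ be entire, with $g(\lambda)=O(|\lambda|^{-1/4})$ as $\lambda\to\infty$ in the sector $|\arg\lambda|\le\omega$. Put $g^*(r)=\max_\pm|g(re^{\pm i\omega})|$. By Lemma \ref{resolvent}, $g(L)$ is the Cauchy integral of $g(\lambda)(\lambda-L)^{-1}$ over the boundary of the union of this sector and any disc $|\lambda|\le r_0$. The same lemma gives
\begin{gather}
\tv{g(L)}\le C\max_{|\lambda|=r_0}|g(\lambda)|+C\int_{r_0}^\infty g^*(r)\frac{dr}r,\label{c1}\\
\|g(L)f\|\le C[f]\int_0^\infty g^*(r)\,r^{-1/4}dr,\label{c2}
\end{gather}
where we let $r_0\to0$ to obtain \eqref{c2}.

{\bf Step 3:} By \eqref{c1} with $r_0=1/t$, together with \eqref{s1} and \eqref{s4}, we have $\tv{S_L(t)}\le C$. Applying \eqref{c1} to $\lambda e^{-\tau\lambda}S_\lambda(t)$ with $r_0\to0$ gives
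\[\tv{P_\tau LS_L(t)}\le C\int_0^\infty e^{-\kappa\tau r}(rt)^{-1/4}dr\le C\tau^{-3/4}t^{-1/4}.\]
The same two bounds hold for $R_L(t)$. This controls the first two terms of \eqref{duhamel}.

Call the third term $w(t)$, and let $n=\sup t^{1/4}[N(t)]$, which we may assume finite. By \eqref{c2} and \eqref{s2},
\[\|w(t)\|\le Cn\int_0^t(t-t')^{-3/4}(t')^{-1/4}dt'\le Cn.\]
By \eqref{c2} and \eqref{s3},
\[
\|P_\tau Lw(t)\|\le Cn\int_0^\infty r^{3/4}e^{-\kappa\tau r}\int_0^tW(t-t',r)(t')^{-1/4}dt'\,dr\le Cn\,\tau^{-3/4}t^{-1/4}.\qedhere
\]
\end{proof}

\subsection{Uniform bounds on $\psi*\rho$}

\begin{proposition}\label{apriori}
There are absolute constants $\delta_*>0$ and $C_0$ such that the following holds. If $\delta\le\delta_*$, $T<T_*$, and $\rho\le M$ on $[0,T]\times\R$, then
\[|\psi*\rho-b|\le C_0\,\delta\,b\qquad\text{on }[0,T]\times\R.\]
\end{proposition}

\begin{proof}
Define $\delta_*$ by $(3C_1+1)\delta_*=1/(2C_1C_2)$. The function $\|\sigma(t)\|$ is continuous because $\sigma_t$ is bounded, and $\|\sigma_0\|\le\delta$. Suppose that $\|\sigma(t)\|\le3C_1\delta$ on some interval $[0,T']\subset[0,T]$. There $\|\sigma\|+\gamma\le1/(2C_1C_2)\le\frac12$. The number $B=\sup_{t\le T'}t^{1/4}[L\sigma(t)]$ is finite by \eqref{finite}. Propositions \ref{nonlinear} and \ref{linear} give
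\[\sup_{t\le T'}\|\sigma(t)\|+B\le2C_1\delta+\tfrac12B.\]
Thus $\|\sigma(t)\|\le2C_1\delta$ on $[0,T']$, and by continuity on all of $[0,T]$. Proposition \ref{nonlinear} now gives the result with $C_0=16(2C_1+1)$.
\end{proof}

A relative error in $\beta$ produces a comparable relative error in $s$, however weak or strong the damping is.

\begin{lemma}\label{compare}
Let $(s,v)$ solve \eqref{ode} on $[0,T]$, with $|\beta-b|\le\epsilon b$ and $\epsilon\le\frac1{10}$. Then
\[|s(t)-s^b(t)|\le10\,\epsilon\,\sup_{t'\ge0}|s^b(t')|\qquad\text{for }t\in[0,T].\]
\end{lemma}

\begin{proof}
Since $\sigma'=v-b\sigma-(\beta-b)s$, we have
\begin{equation}\label{pathduhamel}
s(t)-s^b(t)=-\int_0^tS_b(t-t')\,(\beta(t')-b)\,s(t')\,dt'.
\end{equation}
We claim that $b\int_0^\infty|S_b|\,dt\le5$. The integral is the total variation of $R_b$.

If $b\ge2$, then $R_b$ rises to a single maximum and decreases to zero. The identity $R_b'+bR_b+\int_0^tR_b=1$ shows that the maximum is at most $1/b$. If $b<2$, then $|R_b|\le1$, and the moduli of successive extrema have ratio at most $e^{-\pi b/2}$. In this case
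\[b\int_0^\infty|S_b|\,dt\le\frac{2b}{1-e^{-\pi b/2}}\le\frac4{1-e^{-\pi}}<5.\]
The claim follows. With suprema over $[0,T]$, it gives $\sup|s-s^b|\le5\epsilon\,(\sup|s^b|+\sup|s-s^b|)$, and we absorb the last term.
\end{proof}

Set $C_*=\max\{20C_0,1/\delta_*\}$. Since $|\Theta|\le1$, each of \eqref{sub} and \eqref{super} implies $C_*\delta\le1$. Under either hypothesis, Proposition \ref{apriori} and Lemma \ref{compare} show that
\begin{equation}\label{shadow}
|s(t,m)-s^b(t,m)|\le\tfrac12C_*\delta\,\sup_{t'\ge0}|s^b(t',m)|
\end{equation}
for all $m$, whenever $t<T_*$ and $\rho\le M$ on $[0,t]\times\R$.

\subsection{Global classical solutions}

\begin{proof}[Proof of Theorem \ref{global}]
Recall that $\sup_t|s^b|\ge1$. By \eqref{sub}, $s_0\ge C_*\delta+1/M$. As long as $s\ge1/M$ everywhere, \eqref{shadow} gives
\[s\ge\big(\Theta(z_0)-\tfrac12C_*\delta\big)\sup_{t'\ge0}|s^b|\ge\frac1M+\frac12C_*\delta .\]
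Since $\inf_ms(t,m)$ is continuous in $t$, this bound holds on $[0,T_*)$. Theorem \ref{local} gives $T_*=\infty$, and Proposition \ref{apriori} gives the bound on $\psi*\rho$.

By \eqref{shadow}, $s$ is also bounded above. Hence $z$ solves the exponentially stable system $\sigma'=v-b\sigma$, $v'=-\sigma$ with the bounded forcing $(-(\beta-b)s,0)$. Therefore $v$ and $G=\rho(v+b)$ are bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{universal}]
Let $r_*=1/(4+4C_*)$, and take any $r>0$ with $\|z_0\|_{L^\infty}\le r\le r_*$. Choose $M=2$, and then $\ell$ so small that $\gamma\le r$. Since $D\le r$, we have $\delta\le2r$, and
\[\Theta(z_0)\ge\frac{1-r}{1+r}\ge1-2r\ge C_*\delta+\frac12.\]
Theorem \ref{global} applies, and its proof shows that $\rho\le2$. By \eqref{shadow}, $|\rho-1|\le2|\sigma|\le2r+2C_*r(1+r)$. Now let $r$ decrease to $\|z_0\|_{L^\infty}$.
\end{proof}

\subsection{Finite time breakdown}

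\begin{proof}[Proof of Theorem \ref{breakdown}]
Suppose that the conclusion fails. In both cases we then have $T_*=\infty$ and $\rho\le M$ for all time; in case (2) this uses Theorem \ref{local}. Along the path that starts at $x_0$, \eqref{shadow} and \eqref{super} give
\[\inf_{t\ge0}s\le\big(\Theta(z_0(x_0))+\tfrac12C_*\delta\big)\sup_{t\ge0}|s^b|<0.\]
This contradicts $s=1/\rho>0$.
\end{proof}

\section{The EPA system near the threshold}\label{obstructions}
We prescribe periodic data in mass coordinates. Let $z_0=(\sigma_0,v_0)$ be a smooth $1$-periodic function of $m$, with mean zero and $\sigma_0>-1$. Let $(\xi_0,V_0)$ be its mean-zero primitive. Then
\[E_0=-\xi_0\circ X_0^{-1},\qquad u_0=(V_0-\F[\xi_0])\circ X_0^{-1}\]
are smooth and $1$-periodic. They satisfy $\int_\T E_0\,dx=-\int_\T\xi_0(1+\xi_0')\,dm=0$. Since $\psi$ is even, they also satisfy $\int_\T\rho_0u_0\,dx=-\int_\T(\psi*E_0)(1+E_0')\,dx=0$.

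For a periodic solution and a bounded periodic function $g(m)$, symmetrizing \eqref{beta} gives
\begin{equation}\label{dirichlet}
\int_\T g\,(b-\beta s)\,dm=-\frac12\int_\T\int_\R\psi(\Delta_hX)\,\Delta_hg\,\Delta_h\sigma\,dh\,dm.
\end{equation}
Taking $g=\sigma$ shows that $\|z(t)\|_{L^2(\T)}$ is nonincreasing.

Both constructions place a small amount of mass in a prescribed state. The rest of the fluid determines the coefficient $\beta$ along its path.

\subsection{Proof of Theorem \ref{nosharp}}
By \eqref{H}, $\pp$ is even, bounded, and continuous outside a countable set.

{\bf Step 1:} We choose the data. Since $\pp$ is not a.e.\ constant, there is a smooth periodic $f$ that has mean zero, vanishes near $0$, and satisfies $\int_\T\pp f\ne0$. Add to $f$ a tall and sufficiently narrow bump, odd about its center and supported away from $0$ in an interval where $f=0$. After multiplying by a constant, we may then assume
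\[\max f=-\min f,\qquad\int_\T\pp f\,dm=1.\]

For a small $t_0>0$ to be fixed, let $s^*$ solve $s''+bs'+s=1$ with $s(t_0)=s'(t_0)=0$. Then $0<s^*<1$ on $[0,t_0)$. For $t>t_0$ the energy $(s^*-1)^2+((s^*)')^2$ is less than $1$ and nonincreasing. Thus $0\le s^*\le2$, and there is $c_1=c_1(t_0)\in(0,1)$ with
\begin{equation}\label{away}
|s^*(t)-1|\le1-c_1\qquad\text{for }t\ge0,\quad t\notin(t_0/2,2t_0).
\end{equation}
Let $z^*$ be the initial state for which \eqref{sb} equals $s^*$. As $t_0\to0$ it tends to $(-1,-b)$, so we may assume $|z^*|\le2+b$.

Fix $\chi\in C_c^\infty(-1,1)$ with $\int\chi=0$ and $-\frac12\le\chi\le1=\chi(0)$. For small $\eta>0$ and $|\mu-1|\le\eta$, define
\[z_0^\pm(m)=(\pm\eta f(m),0)+\mu\,\chi(m/\eta^4)\,z^*,\qquad|m|\le\tfrac12,\]
and extend periodically. The two terms have disjoint supports. For $|m|\le\eta^4$ we have $s^b=1+\mu\chi(m/\eta^4)(s^*-1)$, and on the rest of $\T$ we have $s^b=1+O(\eta)$. For small $\eta$, it follows that $|s^b|\le3$ and
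\begin{equation}\label{minsb}
\min_{t,m}s^b=s^b(t_0,0)=1-\mu,\qquad s^b\ge c_1/2\ \text{ for }t\notin(t_0/2,2t_0),
\end{equation}
where we used \eqref{away}. In particular $s_0>0$.

{\bf Step 2:} We estimate $\beta$ for $t<T_*$. In this step the implied constants do not depend on $t_0$, $\mu$ or $\eta$. We have $\|z(t)\|_{L^2}\le\|z_0\|_{L^2}=O(\eta)$, and
\[\beta(t,m)-b=-\int_\T\pp\big(X(t,m)-X(t,m')\big)\,\sigma(t,m')\,dm'.\]
Hence $\beta-b=O(\eta)$, and Lemma \ref{compare} gives $s=s^b+O(\eta)$. Since $\sigma_t=v-b\sigma-(\beta-b)s$ and $\int_\T s\,dm=1$, we also have $\|\sigma_t\|_{L^1}=O(\eta)$. Thus
\[\|\sigma(t)\mp\eta f\|_{L^1}=O(\eta t+\eta^4).\]
The oscillation of $\xi$ is at most $\|\sigma\|_{L^1}$. Therefore $X(t,m)-X(t,m')=-m'+O(\eta)$ for $|m|\le\eta^4$. By dominated convergence,
\[\beta(t,m)-b=\mp\eta\,\big(1+O(t)+o(1)\big)\qquad\text{for }|m|\le\eta^4,\]
where $o(1)\to0$ uniformly as $\eta\to0$. Now fix $t_0\le1$ so small that, for all small $\eta$,
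\begin{equation}\label{sign}
\mp(\beta-b)\ge\eta/2\quad\text{and}\quad S_b(t)\ge\tfrac12\qquad\text{for }t\le2t_0,\quad t<T_*,\quad|m|\le\eta^4.
\end{equation}

{\bf Step 3:} Let $\eta$ be small and $t<T_*$. By Steps 1 and 2, $s\ge c_1/4$ except possibly in the set
\[Q=\{(t,m):\ t_0/2<t<2t_0,\ |m|\le\eta^4\}.\]
For $(t,m)\in Q$, the integrand in \eqref{pathduhamel} has one sign, by \eqref{sign}. Keeping only the part $t'\le t_0/2$, we find
\[\pm(s-s^b)\ge2c_2\eta\quad\text{in }Q,\qquad c_2=c_1t_0/64.\]
Suppose that $|\mu-1|\le c_2\eta$. For the data $z_0^+$, \eqref{minsb} gives $s\ge c_2\eta$ everywhere, so $T_*=\infty$. For the data $z_0^-$, the assumption $T_*>t_0$ would give $s(t_0,0)\le-c_2\eta$. Hence $T_*\le t_0$.

With $\mu=1$, the functions $z_0^+$ and $z_0^-$ have the same range. This proves (1).

For (2), take $\ell=\eta$, so that $\delta=O(\eta)$. With $\mu=1-c_2\eta$, the data $z_0^-$ have $\min\Theta\ge c_2\eta/3$ and blow up. With $\mu=1+c_2\eta$, the data $z_0^+$ have $\min\Theta\le-c_2\eta/3$ and are global. \qed

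\subsection{Proof of Theorem \ref{harm}}
Let $a=\sqrt{15}/4$ and $\bar s(t)=1+a\cos t$. Note that $1-a>1/32$.

{\bf Step 1:} We first study \eqref{ode} with the prescribed coefficient $\beta=b/\bar s$ and with $(s,v)(0)=(1,a)$. The pair $(\bar s,-a\sin t)$ solves the same equations. Write
\[s-\bar s=p\cos t+q\sin t,\qquad v+a\sin t=-p\sin t+q\cos t.\]
Then $(p,q)(0)=(-a,a)$, and
\[
\begin{bmatrix}p\\q\end{bmatrix}'=-\frac b{\bar s(t)}
\begin{bmatrix}\cos^2t&\sin t\cos t\\ \sin t\cos t&\sin^2t\end{bmatrix}
\begin{bmatrix}p\\q\end{bmatrix}.
\]
The mean of $1/\bar s$ over a period is $(1-a^2)^{-1/2}=4$. It follows that the means of $\cos^2t/\bar s$, $\sin^2t/\bar s$ and $\sin t\cos t/\bar s$ are $\frac{16}5$, $\frac45$ and $0$. The period map is therefore
\[\mathrm{Id}-\tfrac{8\pi b}5\operatorname{diag}(4,1)+O(b^2).\]
For $n=\lfloor5\log2/(8\pi b)\rfloor$, its $n$-th power is $\operatorname{diag}(\frac1{16},\frac12)+O(b)$. Hence, for $2\pi n\le t\le2\pi(n+1)$,
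\[s(t)=1+\tfrac{15}{16}a\cos t+\tfrac12a\sin t+O(b).\]
The amplitude of this oscillation is $\frac{17}{16}a=\sqrt{4335/4096}>1$. For each sufficiently small $b$ there is thus a time $t_1$ with $s(t_1)<0$. We fix $b$ and $t_1$.

{\bf Step 2:} We realize this coefficient in the EPA system. For small $\nu>0$, let $\psi=\frac b{2\nu}\mathbf 1_{[-\nu,\nu]}$. Let $\chi$ be smooth and $\frac12$-periodic, with $0\le\chi\le1=\chi(0)$, and with support of measure at most $\nu^2$ in $\T$. Define
\[z_0(m)=a\cos(2\pi m)\,\big(1-\chi(m),\ \chi(m)\big).\]
Then $z_0$ has mean zero, $|z_0|\le a$ and $z_0(0)=(0,a)$.

We compare $z$ with the undamped oscillation $\hat z=(\hat\sigma,\hat v)=a\cos(2\pi m)(\cos t,-\sin t)$. Initially $\|z-\hat z\|_{L^2}^2\le2\nu^2$. By \eqref{dirichlet} with $g=\sigma-\hat\sigma$,
\begin{align*}
\frac d{dt}\|z-\hat z\|_{L^2}^2&=-\int_\T\int_\R\psi(\Delta_hX)\,\Delta_h(\sigma-\hat\sigma)\,\Delta_h\sigma\,dh\,dm\\
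&\le\frac14\int_\T\int_\R\psi(\Delta_hX)\,(\Delta_h\hat\sigma)^2\,dh\,dm.
\end{align*}
As long as $\|z-\hat z\|_{L^2}\le\nu^{3/4}$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{affine}
\Delta_hX(t,m)=h\,(1+\hat\sigma(t,m))+O(\nu^{5/4})\qquad\text{for }|h|\le100\nu.
\end{equation}
Since $1+\hat\sigma>1/32$ and $X$ is increasing, $\psi(\Delta_hX)$ then vanishes for $|h|\ge100\nu$. Consequently $\frac d{dt}\|z-\hat z\|_{L^2}^2\le O(\nu^2)$. For small $\nu$, a continuity argument shows that $\|z-\hat z\|_{L^2}\le\nu^{3/4}$ for all $t\le t_1$ with $t<T_*$. For these times, \eqref{beta} and \eqref{affine} give
\[\beta(t,0)=\frac b{2\nu}\,\big|\{h:\ |\Delta_hX(t,0)|\le\nu\}\big|=\frac b{\bar s(t)}+O(\nu^{1/4}).\]
If $T_*>t_1$ and $\nu$ is small, then Step 1 and continuous dependence in \eqref{ode} yield $s(t_1,0)<0$, which is impossible. Hence $T_*\le t_1$.

{\bf Step 3:} At $t=0$ we have $u_0'/\rho_0=v_0+b-\beta s_0$, with $0\le\beta\le32b$ and $s_0\le2$. For small $b$, therefore,
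\[\sigma_0^2+(u_0'/\rho_0)^2\le(a+64b)^2<1.\]
Multiplying by $\rho_0^2$ gives $(u_0')^2<2\rho_0-1$. \qed

\end{document}
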